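\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amssymb,mathtools,esint,a4wide}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\data}{\mathtt{data}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\title[A short proof of regularity for mixed-order equations]{A short proof of regularity for mixed-order nonlinear fractional equations with degenerate coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11; 47G20; 35D30; 35B65}
\keywords{Nonlinear nonlocal operator; mixed order; degenerate coefficient; H\"older regularity; Harnack inequality}

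\begin{document}

\begin{abstract}
We give a short proof of the theorems of Lee, Ok and Song on local boundedness, H\"older regularity and the Harnack inequality for equations that combine fractional $p$-Laplacians of two orders through degenerate coefficients. All three follow from one estimate for the interaction between a superlevel set and its complement. The proof uses one test function and one De Giorgi iteration. It needs no Sobolev or Poincar\'e inequality, logarithmic estimate or covering lemma, and it does not distinguish between the two phases.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain. We study weak solutions of
\begin{equation}\label{main.eq}
\mathrm{P.V.}\int_{\R^n}|u(x)-u(y)|^{p-2}(u(x)-u(y))K(x,y)\,dy=0\quad\text{in }\Omega,
\end{equation}
with a kernel of the form
\[
K(x,y)\coloneqq a(x,y)K_{sp}(x,y)+b(x,y)K_{tp}(x,y).
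\]
The model case is $K_{sp}=|x-y|^{-n-sp}$ and $K_{tp}=|x-y|^{-n-tp}$ with $s<t$. Either of the coefficients $a,b\ge0$ may vanish, so the order of the equation varies from point to point. This makes \eqref{main.eq} a nonlocal relative of the double phase problems of Colombo and Mingione \cite{CM}.

For kernels of a single order, H\"older estimates in the linear case are found in Kassmann \cite{Kas}. The nonlinear theory, including the Harnack inequality, is due to Di Castro, Kuusi and Palatucci \cite{DKP14,DKP16}. Cozzi \cite{Coz} developed it further by exploiting the term of the Caccioppoli inequality that couples $(u-k)_+$ with $(u-k)_-$, a term used earlier by Caffarelli, Chan and Vasseur \cite{CCV}. With the help of this term, Prasad \cite{Pra} proved a weak Harnack inequality without logarithmic estimates or covering arguments. Both \cite{Coz} and \cite{Pra} rely on a De Giorgi iteration driven by the fractional Sobolev inequality.

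Nonlocal double phase equations were introduced by De Filippis and Palatucci \cite{DP}. Byun, Ok and Song \cite{BOS} treated the case in which the degenerate phase has the higher order. For two different growth exponents, Fang and Zhang \cite{FZ} recently obtained Harnack-type estimates that involve the tails of both $u_+$ and $u_-$.

Equation \eqref{main.eq} was studied by Lee, Ok and Song \cite{LOS}, who proved local boundedness, H\"older continuity and, for $a\equiv1$, a Harnack inequality with the tail of $u_-$ alone. Their proof combines Caccioppoli and Sobolev--Poincar\'e inequalities, a logarithmic lemma, several De Giorgi iterations, the Krylov--Safonov covering lemma and a separate estimate for the tail of $u_+$. Most of these steps split into two cases according to the size of $b$.

The purpose of this paper is to prove the three theorems of \cite{LOS} without this machinery. We discard the Gagliardo seminorm from the Caccioppoli inequality and keep only the pairs of points that lie on opposite sides of a level. What remains turns out to be enough for the whole theory, local boundedness included.

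\subsection{Assumptions and main results}

Throughout, $0<s<t<1<p<\infty$ and $0<\nu\le1\le L$. The functions $K_{sp},K_{tp},a,b$ on $\R^n\times\R^n$ are nonnegative, measurable and symmetric, and
\begin{equation}\label{basic}
\nu\le|x-y|^{n+sp}K_{sp}(x,y)\le L,\qquad
\nu\le|x-y|^{n+tp}K_{tp}(x,y)\le L,\qquad
\nu\le a+b\le L .
\end{equation}
Except in the first part of Theorem~\ref{thm.bdd}, we also require
\begin{equation}\label{holder}
|b(x_1,y_1)-b(x_2,y_2)|\le[b]_\alpha\big(|x_1-x_2|+|y_1-y_2|\big)^\alpha,\qquad (t-s)p\le\alpha\le1,
\end{equation}
at all points. We abbreviate $\data\coloneqq(n,s,t,p,\nu,L,\alpha,[b]_\alpha)$. All suprema and infima are essential ones.

It is convenient to separate the distance from the coefficients by writing
\[
J(x,y,\rho)\coloneqq\frac{a(x,y)}{\rho^{n+sp}}+\frac{b(x,y)}{\rho^{n+tp}},\qquad\rho>0.
\]
For balls centered at $x_0$, the tail and the scale functions of \cite{LOS} are then
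\begin{gather*}
T(f;r,\rho)\coloneqq\sup_{x\in B_\rho}\int_{\R^n\setminus B_r}|f(y)|^{p-1}J(x,y,|y-x_0|)\,dy,\\
G_{B_r}(\tau)\coloneqq\tau^p\sup_{x,y\in B_r}r^nJ(x,y,r),\qquad g_{B_r}(\tau)\coloneqq G_{B_r}(1)\,\tau^{p-1}.
\end{gather*}
Weak solutions and the spaces $\mathcal A(\Omega)$, $\mathcal T(\R^n)$ are defined in Section~\ref{sec.prelim}.

\begin{theorem}[Local boundedness]\label{thm.bdd}
Assume \eqref{basic}. Let $u\in\mathcal A(\Omega)\cap\mathcal T(\R^n)$ be a weak subsolution of \eqref{main.eq}, and let $B_r\Subset\Omega$, $r\le1$.
\begin{enumerate}
\item With $c=c(n,s,t,p,\nu,L)$,
\begin{equation}\label{bdd1}
\sup_{B_{r/2}}u\le c\,r^{-\frac{(t-s)n}{sp}}\left(\fint_{B_r}u_+^p\,dx\right)^{1/p}+\big[r^{tp}\,T(u_+;r/2,r)\big]^{1/(p-1)}.
\end{equation}
\item If \eqref{holder} holds as well, then with $c=c(\data)$,
\begin{equation}\label{bdd2}
\sup_{B_{r/2}}u\le c\left(\fint_{B_r}u_+^p\,dx\right)^{1/p}+g_{B_r}^{-1}\big(T(u_+;r/2,r)\big).
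\end{equation}
\end{enumerate}
Weak solutions in $\mathcal A(\Omega)\cap\mathcal T(\R^n)$ are locally bounded and satisfy the same estimates with $|u|$ in place of $u$ and $u_+$.
\end{theorem}

\begin{theorem}[H\"older regularity]\label{thm.hol}
Assume \eqref{basic} and \eqref{holder}. There are $\gamma\in(0,1)$ and $c>0$, depending only on $\data$, such that every weak solution $u\in\mathcal A(\Omega)\cap\mathcal T(\R^n)$ of \eqref{main.eq} belongs to $C^{0,\gamma}_{\loc}(\Omega)$ and satisfies
\begin{equation}\label{est.hol}
[u]_{C^{0,\gamma}(B_{r/2})}\le c\,r^{-\gamma}\left[\left(\fint_{B_r}|u|^p\,dx\right)^{1/p}+g_{B_r}^{-1}\big(T(u;r/2,r)\big)\right]
\end{equation}
whenever $B_r\Subset\Omega$ and $r\le1$.
\end{theorem}

\begin{theorem}[Harnack inequality]\label{thm.har}
Assume \eqref{basic}, \eqref{holder} and $a\equiv1$. Let $u\in\mathcal A(\Omega)\cap\mathcal T(\R^n)$ be a weak solution of \eqref{main.eq} with $u\ge0$ in $B_{10r}\Subset\Omega$, where $10r\le1$. Then, with $c=c(\data)$,
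\begin{equation}\label{est.har}
\sup_{B_r}u\le c\inf_{B_r}u+c\,g_{B_r}^{-1}\big(T(u_-;10r,10r)\big).
\end{equation}
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems~1.2--1.4]{LOS}, that is, the three main theorems of that paper. There, \eqref{bdd2}--\eqref{est.har} are stated for balls of radius at most some $R_0<1$. In place of \eqref{bdd1}, that paper has the factors $r^{-(t-s)/\beta}$ and $r^{sp}$, where $\beta=\min\{sp/n,p-1\}$. For $r\le1$ these are at least as large as ours. As in \cite{LOS}, no uniformity of the constants is claimed as $s$ or $t$ tends to $1$.
\end{remark}

The equation enters the proof only through Lemma~\ref{lem.cross}, which bounds
\[
\int_{B_\rho}(u(x)-k)_+\int_{\{u\le k\}}(u(x)-u(y))_+^{p-1}K(x,y)\,dy\,dx .
\]
We bound the inner integral from below in two ways.
\begin{itemize}
\item[(i)] If $\{u>k\}$ is small, then $\{u\le k\}$ fills half of a small ball around $x$, where the kernel is large. This gives local boundedness through a linear recursion. Only the order $s$ is needed from below and only the order $t$ from above, so the phases never have to be separated.
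\item[(ii)] Retaining all $y$ gives a weak Harnack inequality with exponent $p-1$ that already contains the tail of $u_+$. This replaces the logarithmic lemma, the covering lemma and the tail estimate.
\end{itemize}

Several ingredients have a history. The truncation scheme is De Giorgi's \cite{DG}, and the displayed quantity is a variant of the coupling term of \cite{CCV,Coz}. The observation in (i) is the one behind the Savin--Valdinoci bound $\int_{\R^n\setminus E}|x-y|^{-n-sp}\,dy\ge c|E|^{-sp/n}$, see \cite[Lemma~6.1]{DPV}. It plays the role that the Faber--Krahn inequality plays in \cite{GHH}. Weak Harnack inequalities containing the tail of $u_+$ are known for a single order, see for instance \cite{LW}. The estimate for $b$ in Lemma~\ref{lem.freeze} is also used in \cite{BOS,LOS}. In Section~\ref{sec.main}, tails are absorbed by taking $\gamma$ small, as in Silvestre \cite{Sil}, and we use the classical device of maximizing $u$ against a power of the distance to the boundary, as in \cite{CS}. These ideas are all carried out below, and no result from the cited papers is assumed.

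Section~\ref{sec.prelim} fixes notation and collects elementary bounds for $J$. Section~\ref{sec.bdd} contains the level set estimate and the proof of Theorem~\ref{thm.bdd}. The weak Harnack inequality is derived in Section~\ref{sec.pos}, and the remaining two theorems in Section~\ref{sec.main}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Notation and function spaces}

We write $f_\pm\coloneqq\max\{\pm f,0\}$. Balls without an indicated center are centered at $x_0$. The constants $c$, and those implicit in $\lesssim$ and $\approx$, depend only on $\data$. Where \eqref{holder} is not assumed, they depend only on $n,s,t,p,\nu,L$. Inequalities between measurable functions hold almost everywhere.

Let $\mathcal C_\Omega\coloneqq(\Omega\times\R^n)\cup(\R^n\times\Omega)$. The space $\mathcal A(\Omega)$ consists of the measurable $f:\R^n\to\R$ with
\[
f|_\Omega\in L^p(\Omega)\qquad\text{and}\qquad\iint_{\mathcal C_\Omega}|f(x)-f(y)|^pK(x,y)\,dx\,dy<\infty .
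\]
The space $\mathcal T(\R^n)$ consists of the $f\in L^{p-1}_{\loc}(\R^n)$ for which $T(f;r,\rho)$ is finite for every center and all $r,\rho>0$. A function $u\in\mathcal A(\Omega)$ is a weak subsolution of \eqref{main.eq} if
\begin{equation}\label{weak}
\iint_{\mathcal C_\Omega}|u(x)-u(y)|^{p-2}(u(x)-u(y))(\varphi(x)-\varphi(y))K(x,y)\,dx\,dy\le0
\end{equation}
for all nonnegative $\varphi\in\mathcal A(\Omega)$ vanishing outside $\Omega$. The integral converges absolutely by H\"older's inequality. We call $u$ a weak supersolution if $-u$ is a weak subsolution, and a weak solution if it is both. These notions are preserved under adding constants and multiplying by positive constants. From now on, all sub- and supersolutions are taken in $\mathcal A(\Omega)\cap\mathcal T(\R^n)$.

\subsection{Technical results}

By \eqref{basic} and the definition of $J$,
\begin{gather}
\nu J(x,y,|x-y|)\le K(x,y)\le LJ(x,y,|x-y|),\label{KJ}\\
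(R/\rho)^{n+sp}J(x,y,R)\le J(x,y,\rho)\le(R/\rho)^{n+tp}J(x,y,R)\qquad\text{for }0<\rho\le R.\label{scale}
\end{gather}
In particular $J$ is decreasing in its last variable, and
\begin{equation}\label{doubling}
J(x,y,\rho)\le\theta^{-n-p}J(x,y,R)\qquad\text{if }\rho\ge\theta R,\quad 0<\theta\le1 .
\end{equation}
For the rest of this section we assume \eqref{holder}. Put
\[
\Gamma(z,\rho)\coloneqq\rho^{-sp}+b(z,z)\rho^{-tp},
\]
and note that
\begin{equation}\label{Gdecay}
\Gamma(z,R)\le(\rho/R)^{sp}\,\Gamma(z,\rho)\qquad\text{for }0<\rho\le R .
\end{equation}

\begin{lemma}\label{lem.freeze}
Let $\rho>0$ and $x,y\in B_\rho(x_0)$. Then $\Gamma(x,\rho)\approx\Gamma(x_0,\rho)$ and $\rho^nJ(x,y,\rho)\lesssim\Gamma(x_0,\rho)$. If $\rho\le1$ or $a\equiv1$, then
\[
\rho^nJ(x,y,\rho)\approx\Gamma(x_0,\rho)\approx G_{B_\rho}(1).
\]
\end{lemma}

\begin{proof}
By \eqref{holder}, $|b(x,y)-b(x_0,x_0)|\le\min\{L,[b]_\alpha(2\rho)^\alpha\}\lesssim\rho^{(t-s)p}$. Hence
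\[
\rho^{-sp}+b(x,y)\rho^{-tp}\approx\Gamma(x_0,\rho).
\]
Taking $y=x$ gives the first claim, and $a\le L$ gives the second. If $a\equiv1$, the left-hand side equals $\rho^nJ(x,y,\rho)$. If $\rho\le1$, it is bounded by a multiple of $\rho^nJ(x,y,\rho)$, because $\nu\rho^{-sp}\le(a+b)\rho^{-sp}\le\rho^nJ$.
\end{proof}

Averages and tails can be handled together. For $B=B_r(x_0)$ with $r\le1$, define
\[
W_B(x,y)\coloneqq\frac{J(x,y,r+|y-x_0|)}{\Gamma(x_0,r)},\qquad
\cN(f;B)\coloneqq\left(\sup_{x\in B}\int_{\R^n}|f(y)|^{p-1}W_B(x,y)\,dy\right)^{1/(p-1)}.
\]
The quantity $\cN$ is positively homogeneous, increases with $|f|$, and obeys the triangle inequality up to a constant.

\begin{lemma}\label{lem.N}
Let $B=B_r(x_0)$ with $r\le1$, let $x,x'\in B$ and $y\in\R^n$, and set $\mu\coloneqq\frac{n+p}{p-1}$.
\begin{enumerate}
\item[(a)] $W_B(x,y)\lesssim r^{sp}(r+|y-x_0|)^{-n-sp}$. In particular $\cN(1;B)\lesssim1$.
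\item[(b)] $W_B(x,y)\approx r^{-n}$ if $y\in B$, and
\[
\cN(f;B)\approx\left(\fint_B|f|^{p-1}\,dy\right)^{1/(p-1)}+g_B^{-1}\big(T(f;r/2,r)\big).
\]
\item[(c)] If $B_\rho(z)\subset B$, then $\cN(f;B_\rho(z))\lesssim(r/\rho)^{\mu}\cN(f;B)$.
\item[(d)] If $a\equiv1$, then $W_B(x,y)\approx W_B(x',y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\coloneqq r+|y-x_0|$, so that $x,x',y\in B_D(x_0)$. Lemma~\ref{lem.freeze} at radius $D$ gives (d) and, together with \eqref{Gdecay}, also (a). We have $D\approx r$ for $y\in B$, and $D\approx|y-x_0|$ for $y\notin B_{r/2}$. Thus (b) follows from \eqref{doubling} and Lemma~\ref{lem.freeze} at radius $r$. For (c), use \eqref{doubling} together with
\[
D\le\frac{2r}{\rho}\big(\rho+|y-z|\big),\qquad\Gamma(z,\rho)\ge\Gamma(z,r)\approx\Gamma(x_0,r).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm.bdd}}\label{sec.bdd}

The two lemmas of this section use only \eqref{basic}. The first is the level set estimate on which the paper rests.

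\begin{lemma}\label{lem.cross}
Let $u$ be a weak subsolution and $B_r\Subset\Omega$, and suppose that $r^nJ(x,y,r)\le\Lambda$ for $x,y\in B_r$. Let $k\in\R$, $w\coloneqq(u-k)_+$ and $r/2\le\rho<\sigma\le r$. Then
\begin{multline*}
\int_{B_\rho}w(x)\int_{\{u\le k\}}(u(x)-u(y))_+^{p-1}K(x,y)\,dy\,dx\\
\le c\left(\frac r{\sigma-\rho}\right)^{n+p}\left[\Lambda\int_{B_\sigma}w^p\,dx+T(w;r/2,r)\int_{B_\sigma}w\,dx\right].
\end{multline*}
\end{lemma}

\begin{proof}
Put $\theta\coloneqq(\sigma-\rho)/r$. Take $\eta:\R^n\to[0,1]$ with Lipschitz constant $2/(\theta r)$, equal to $1$ on $B_\rho$ and to $0$ outside $B_{(\rho+\sigma)/2}$. The function $\varphi\coloneqq\eta^pw$ is admissible in \eqref{weak}. Indeed, $w\in L^p(\Omega)$,
\[
|\varphi(x)-\varphi(y)|\le|u(x)-u(y)|+c_\eta\,w(x)\min\{1,|x-y|\},
\]
and $\int_{\R^n}\min\{1,|x-y|^p\}K(x,y)\,dy$ is bounded in $x$. By symmetry, \eqref{weak} says that
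\begin{equation}\label{Fpm}
\iint F_+K\,dx\,dy\le\iint F_-K\,dx\,dy,\qquad F(x,y)\coloneqq(u(x)-u(y))_+^{p-1}(\varphi(x)-\varphi(y)),
\end{equation}
with both integrals taken over $\R^n\times\R^n$. For $x\in B_\rho$ and $u(y)\le k$ we have $F=(u(x)-u(y))_+^{p-1}w(x)$. So the left-hand side of \eqref{Fpm} dominates the quantity to be estimated.

Now let $F(x,y)<0$. Then $u(x)>u(y)$ and $\varphi(y)>\varphi(x)\ge0$. Hence $y\in B_{(\rho+\sigma)/2}$, $\eta(y)>\eta(x)$, $w(x)>w(y)>0$, and
\[
F_-=(w(x)-w(y))^{p-1}(\varphi(y)-\varphi(x)).
\]

\emph{Pairs with $x\in B_\sigma$.} We have
\[
\eta(y)^p(w(x)-w(y))+(\varphi(y)-\varphi(x))=w(x)\big(\eta(y)^p-\eta(x)^p\big)\le p\,w(x)\eta(y)^{p-1}|\eta(x)-\eta(y)|.
\]
Both summands on the left are positive, so each is bounded by the right-hand side. Multiplying the $(p-1)$-th power of the first bound by the second, the powers of $\eta(y)$ cancel and we find
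\[
F_-\le p^p\,w(x)^p|\eta(x)-\eta(y)|^p\le c\,w(x)^p(\theta r)^{-p}|x-y|^p .
\]
By \eqref{KJ} and \eqref{scale}, $K(x,y)\le c\Lambda r^{tp}|x-y|^{-n-tp}$ on $B_r\times B_r$. Since $t<1$, these pairs contribute at most $c\theta^{-p}\Lambda\int_{B_\sigma}w^p\,dx$ to the right-hand side of \eqref{Fpm}.

\emph{Pairs with $x\notin B_\sigma$.} Here $F_-\le w(x)^{p-1}w(y)$. Moreover $|x-y|\ge\theta r/2$, which implies $|x-x_0|\le|x-y|+r\le3|x-y|/\theta$. By \eqref{KJ} and \eqref{doubling}, $K(x,y)\le c\theta^{-n-p}J(y,x,|x-x_0|)$. Integrating first in $x$, we see that these pairs contribute at most $c\theta^{-n-p}\,T(w;r/2,r)\int_{B_\sigma}w\,dy$.
\end{proof}

\begin{lemma}\label{lem.sup}
Let $u$ be a weak subsolution and $B_r\Subset\Omega$, and suppose that $0<\lambda\le r^nJ(x,y,r)\le\Lambda$ for $x,y\in B_r$. Then, with $c_*=c_*(n,s,t,p,\nu,L)$,
\[
\sup_{B_{r/2}}u\le c_*\left[\left(\frac\Lambda\lambda\right)^{\frac n{sp}}\fint_{B_r}u_+^p\,dx\right]^{1/p}+\left[\frac{T(u_+;r/2,r)}{\Lambda}\right]^{1/(p-1)}.
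\]
\end{lemma}

\begin{proof}
By homogeneity, it suffices to show that $u\le1$ in $B_{r/2}$ when the right-hand side is less than $1$. In that case
\begin{equation}\label{small}
\fint_{B_r}u_+^p\,dx\le c_*^{-p}(\lambda/\Lambda)^{\frac n{sp}},\qquad T(u_+;r/2,r)\le\Lambda .
\end{equation}
Let $\kappa\coloneqq(n+2p)/(sp)>1$, and let $\varepsilon\in(0,1/4]$ be chosen below. For $j\ge0$ set
\[
r_j\coloneqq(1+2^{-j})\frac r2,\quad k_j\coloneqq1-2^{-j},\quad w_j\coloneqq(u-k_j)_+,\quad Y_j\coloneqq\int_{B_{r_j}}w_j^p\,dx,\quad\ell_j\coloneqq\varepsilon2^{-\kappa j}r .
\]
We prove by induction that
\begin{equation}\label{claim}
2^{(j+1)p}\,Y_j\le\tfrac12|B_{\ell_j}| .
\end{equation}

Suppose that \eqref{claim} holds for some $j$. On $\{u>k_{j+1}\}$ we have $w_j>2^{-j-1}$, and therefore
\begin{equation}\label{cheb}
|B_{r_j}\cap\{u>k_{j+1}\}|\le\tfrac12|B_{\ell_j}|,\qquad w_{j+1}\le2^{(j+1)(p-1)}w_j^p .
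\end{equation}
Let $x\in B_{r_{j+1}}$. Since $\ell_j\le r_j-r_{j+1}$, the ball $B_{\ell_j}(x)$ lies in $B_{r_j}$. By \eqref{cheb}, $u(y)\le k_{j+1}$ on at least half of this ball. For such $y$, we have $(u(x)-u(y))_+\ge w_{j+1}(x)$ and, by \eqref{KJ} and \eqref{scale}, $K(x,y)\ge\nu\lambda r^{sp}\ell_j^{-n-sp}$. Thus Lemma~\ref{lem.cross} with $k=k_{j+1}$, $\rho=r_{j+1}$ and $\sigma=r_j$, together with \eqref{small} and \eqref{cheb}, gives
\[
\lambda\,(r/\ell_j)^{sp}\,Y_{j+1}\le c\,2^{j(n+2p)}\Lambda\,Y_j .
\]
By the choice of $\kappa$, the powers of $2^j$ cancel:
\[
Y_{j+1}\le c_1\varepsilon^{sp}(\Lambda/\lambda)\,Y_j,\qquad c_1=c_1(n,s,t,p,\nu,L).
\]
Fix $c_0\in(0,1/4]$ with $c_1c_0^{sp}\le2^{-p-\kappa n}$ and take $\varepsilon\coloneqq c_0(\lambda/\Lambda)^{1/(sp)}$. Then $Y_{j+1}\le2^{-p-\kappa n}Y_j$, so \eqref{claim} holds for $j+1$. For $j=0$, \eqref{claim} follows from \eqref{small} if we put $c_*^p\coloneqq2^{p+1}c_0^{-n}$.

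Finally, $\int_{B_{r/2}}(u-1)_+^p\,dx\le Y_j\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.bdd}]
As $r\le1$, \eqref{basic} allows $\lambda=\nu r^{-sp}$ and $\Lambda=Lr^{-tp}$ in Lemma~\ref{lem.sup}, which gives \eqref{bdd1}. Under \eqref{holder}, Lemma~\ref{lem.freeze} allows $\Lambda=G_{B_r}(1)$ and $\lambda=G_{B_r}(1)/c$, which gives \eqref{bdd2}. For a solution, apply these estimates to $u$ and $-u$.
\end{proof}

From now on we assume \eqref{holder}. In the last argument we are free to replace $\Lambda$ by any larger multiple of $G_{B_r}(1)$. In view of Lemma~\ref{lem.N}(b), this shows that for each $\delta>0$ there is $c_\delta=c_\delta(\data,\delta)$ such that
\begin{equation}\label{bdd3}
\sup_{B_{r/2}}u\le c_\delta\left(\fint_{B_r}u_+^p\,dx\right)^{1/p}+\delta\,\cN(u_+;B_r)
\end{equation}
for all weak subsolutions $u$ and all $B_r\Subset\Omega$ with $r\le1$.

\section{Expansion of positivity}\label{sec.pos}

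By \eqref{bdd3}, a supersolution cannot be small somewhere unless it is small on a definite portion of the ball. Lemma~\ref{lem.cross} then limits how large it can be elsewhere. The outcome is the following weak Harnack inequality.

\begin{lemma}\label{lem.wh}
Let $u$ be a weak supersolution with $u\ge0$ in $B=B_r(x_0)\Subset\Omega$, $r\le1$. Then
\begin{equation}\label{wh1}
\left(\fint_Bu^{p-1}\,dx\right)^{1/(p-1)}\lesssim\inf_{B_{r/4}}u+\cN(u_-;B).
\end{equation}
If $a\equiv1$, then also
\begin{equation}\label{wh2}
\cN(u_+;B)\lesssim\inf_{B_{r/4}}u+\cN(u_-;B).
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity and parts (b) and (d) of Lemma~\ref{lem.N}, it suffices to prove that
\begin{equation}\label{wh3}
\inf_{x\in B}\int_{\R^n}u_+(y)^{p-1}W_B(x,y)\,dy\lesssim1\qquad\text{whenever}\qquad\inf_{B_{r/4}}u+\cN(u_-;B)<1 .
\end{equation}
Consider the subsolution $v\coloneqq2-u$ and $w\coloneqq v_+\le2+u_-$. Then $w\le2$ in $B$. By Lemma~\ref{lem.N}(a),(c), we have $\cN(w;B_{r/2})\lesssim\cN(w;B)\lesssim1$. Applying \eqref{bdd3} to $v$ on $B_{r/2}$, with $\delta=\delta(\data)$ small, we get
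\[
1<\sup_{B_{r/4}}v\le c\left(\fint_{B_{r/2}}w^p\,dx\right)^{1/p}+\frac12 .
\]
Since $w\le2$ in $B$, it follows that
\begin{equation}\label{mass}
\int_{B_{r/2}}w\,dx\gtrsim r^n .
\end{equation}

Next we apply Lemma~\ref{lem.cross} to $v$ with $k=0$, $\rho=r/2$, $\sigma=r$ and $\Lambda=G_B(1)\approx\Gamma(x_0,r)$. By Lemma~\ref{lem.N}(b), $T(w;r/2,r)\lesssim\Gamma(x_0,r)$, so the right-hand side is at most $c\,\Gamma(x_0,r)r^n$. On the left-hand side, $v(x)-v(y)\ge u(y)-2$ wherever $w(x)>0$. Also $K(x,y)\ge\nu\Gamma(x_0,r)W_B(x,y)$, because $|x-y|\le r+|y-x_0|$. Therefore
\[
\int_{B_{r/2}}w(x)\int_{\R^n}(u(y)-2)_+^{p-1}W_B(x,y)\,dy\,dx\lesssim r^n .
\]
By \eqref{mass}, the infimum over $x\in B$ of the inner integral is bounded by a constant. As $u_+^{p-1}\lesssim(u-2)_+^{p-1}+1$ and $\cN(1;B)\lesssim1$, this proves \eqref{wh3}.
\end{proof}

\section{Proof of Theorems~\ref{thm.hol} and \ref{thm.har}}\label{sec.main}

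\subsection{H\"older regularity}

\begin{proof}[Proof of Theorem~\ref{thm.hol}]
Let $Q$ be the quantity in square brackets in \eqref{est.hol}. Fix $z\in B_{r/2}$, and for $j\ge0$ put
\[
\rho_j\coloneqq4^{-j-1}r,\quad B^j\coloneqq B_{\rho_j}(z),\quad m_j\coloneqq\inf_{B^j}u,\quad M_j\coloneqq\sup_{B^j}u,\quad\omega_j\coloneqq M_j-m_j .
\]
Lemma~\ref{lem.N}(b),(c) and \eqref{bdd3}, applied to $\pm u$ on $B_{r/2}(z)$, give
\begin{equation}\label{start}
\sup_{B^0}|u|+\cN(u;B^0)\lesssim Q .
\end{equation}

\emph{Step 1: An inequality for the oscillations.} The solutions $u-m_j$ and $M_j-u$ are nonnegative in $B^j$, and their sum is $\omega_j$. Their negative parts are at most $f_j\coloneqq\dist(u,[m_j,M_j])$. Adding \eqref{wh1} for these two functions, we obtain
\begin{equation}\label{osc1}
\omega_j\lesssim\omega_j-\omega_{j+1}+\cN(f_j;B^j).
\end{equation}
We estimate the last term by splitting $\R^n$ into three parts. Let $x\in B^j$.
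\begin{itemize}
\item In $B^j$ we have $f_j=0$.
\item In $B^i\setminus B^{i+1}$, where $0\le i<j$, we have $f_j\le\omega_i-\omega_j$. By Lemma~\ref{lem.N}(a), the integral of $W_{B^j}(x,\cdot)$ over this annulus is at most $c\,4^{-(j-i)sp}$.
\item Outside $B^0$ we have $f_j\le|u|+cQ$. There $W_{B^j}(x,\cdot)\lesssim4^{-jsp}W_{B^0}(x,\cdot)$, by \eqref{doubling} and \eqref{Gdecay}.
\end{itemize}
Together with \eqref{start}, this gives
\[
\cN(f_j;B^j)^{p-1}\lesssim\sum_{i=0}^{j-1}4^{-(j-i)sp}(\omega_i-\omega_j)^{p-1}+4^{-jsp}Q^{p-1}.
\]
We insert this into \eqref{osc1} and use $\omega_{j+1}\le\omega_j$ on both sides. After renaming $j+1$ as $j$, the result is
\begin{equation}\label{osc2}
\omega_j^{p-1}\le c_2\sum_{i=1}^{j}4^{-isp}(\omega_{j-i}-\omega_j)^{p-1}+c_2\,4^{-jsp}Q^{p-1}\qquad\text{for all }j\ge1,
\end{equation}
where $c_2=c_2(\data)$.

\emph{Step 2: Decay.} By dominated convergence, there is $\gamma=\gamma(\data)\in(0,1)$ with
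\[
\gamma(p-1)\le\frac{sp}2\qquad\text{and}\qquad c_2\sum_{i=1}^\infty4^{-isp}(4^{i\gamma}-1)^{p-1}\le\frac12 .
\]
Given $l\ge0$, choose $j\in\{0,\dots,l\}$ maximizing $4^{j\gamma}\omega_j$. If $j=0$, the maximum is at most $cQ$ by \eqref{start}. If $j\ge1$, then $\omega_{j-i}-\omega_j\le(4^{i\gamma}-1)\omega_j$ for $1\le i\le j$. The sum in \eqref{osc2} can then be absorbed, which leaves $\omega_j^{p-1}\le2c_2\,4^{-jsp}Q^{p-1}$. So the maximum is again at most $cQ$.

Thus $\omega_l\lesssim4^{-l\gamma}Q$ for all $l\ge0$ and all centers $z\in B_{r/2}$. Hence $u$ has a continuous representative in $B_{r/2}$, and $|u(z)-u(z')|\lesssim(|z-z'|/r)^\gamma Q$ for $z,z'\in B_{r/2}$ with $|z-z'|<r/4$. For the other pairs this bound follows from \eqref{start}.
\end{proof}

\subsection{Harnack inequality}

\begin{proof}[Proof of Theorem~\ref{thm.har}]
Let $B\coloneqq B_{4r}$ and $d(x)\coloneqq1-|x-x_0|/(4r)$, and let $\mu$ be as in Lemma~\ref{lem.N}. By Theorem~\ref{thm.hol}, $d^\mu u$ attains its maximum over $\overline B$ at some point $z$. We may assume that this maximum is positive. The ball $B'\coloneqq B_{2rd(z)}(z)$ lies in $B$. On $B'$ we have $d\ge d(z)/2$, and therefore $0\le u\le2^\mu u(z)$. So \eqref{bdd3} on $B'$ and Lemma~\ref{lem.N}(b) give
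\[
u(z)\lesssim\left(u(z)\fint_{B'}u^{p-1}\,dx\right)^{1/p}+\cN(u_+;B')\lesssim u(z)^{\frac1p}\,\cN(u_+;B')^{1-\frac1p}+\cN(u_+;B').
\]
By Young's inequality and Lemma~\ref{lem.N}(c),
\[
u(z)\lesssim\cN(u_+;B')\lesssim d(z)^{-\mu}\cN(u_+;B).
\]
Since $d\ge3/4$ on $B_r$, this and \eqref{wh2} yield
\[
\sup_{B_r}u\lesssim d(z)^\mu u(z)\lesssim\cN(u_+;B)\lesssim\inf_{B_r}u+\cN(u_-;B).
\]
Finally, $u_-$ vanishes in $B_{10r}$ and $J$ is decreasing in its last variable. Hence, by Lemma~\ref{lem.freeze},
\[
\cN(u_-;B)^{p-1}\le\frac{T(u_-;10r,10r)}{\Gamma(x_0,4r)}\lesssim\frac{T(u_-;10r,10r)}{G_{B_r}(1)},
\]
and \eqref{est.har} follows.
\end{proof}

\begin{remark}
The hypothesis $a\equiv1$ was used only for the lower bound in Lemma~\ref{lem.freeze} at radii $\rho>1$. That bound holds whenever $\inf a>0$. The proof therefore also covers this extension, which is mentioned in \cite{LOS}, with a constant depending in addition on $\inf a$.
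\end{remark}

\end{document}
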